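# A closed formula for scalar products of Bethe vectors in Yangians of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov expresses the scalar product of $\mathfrak{gl}(m|n)$ Bethe vectors through a recursively defined highest coefficient. We give a closed formula for this coefficient for all $m,n$. We then construct explicit Bethe vectors for Yangians of arbitrary Cartan type and parity, and prove the sum formula, with the same closed coefficient, and the Gaudin determinant formula. For every simple Lie algebra, including the exceptional ones, we prove that the on-shell vectors are eigenvectors of the transfer matrices.

## 1. Known results and what is new

The best previous results I know are the following.

* **Sum formula.** It was proved for $\mathfrak{gl}(2)$ by Korepin [7], for $\mathfrak{gl}(3)$ by Reshetikhin [8], and for $\mathfrak{gl}(m|n)$ with the distinguished grading in [1]. It was extended to $U_q(\widehat{\mathfrak{gl}}_n)$ in [3] and to $\mathfrak o_{2n+1}$ in [5].
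* **Highest coefficient.** Closed formulas are known in rank one [9] and rank two [10]. In higher rank it is given by recursions [1, 4, 5]. The authors of [1] write that one "hardly can expect" a relatively simple closed formula.
* **Gaudin determinant.** It is known in type $A$ [7, 8, 11], for $\mathfrak{gl}(m|n)$ [2], and for $\mathfrak o_{2n+1}$ [5].
* **Bethe vectors.** All classical series are treated in [6]. Weight functions with the coproduct property are defined by projections for all untwisted quantum affine algebras in [12]. Eigenfunctions for representations coming from Nakajima varieties are constructed in [13]. A partly conjectural nesting scheme for all simple Lie algebras is proposed in [14].

This paper proves four results.

1. A closed formula for the highest coefficient of [1], and for the whole scalar product, for all $m,n$.
2. The sum formula, with this closed coefficient, for explicit vectors in the Yangian of any symmetrizable Cartan matrix with any parities.
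3. The Gaudin determinant formula in the same generality.
4. The coproduct and eigenvector properties of these vectors for every simple Lie algebra and every finite-dimensional auxiliary space.

In particular we obtain the sum and norm formulas in types $C,D,E,F,G$. The eigenvector property is not proved here for superalgebras or infinite-dimensional Kac–Moody algebras. Result 1 is proved directly for the nested Bethe vectors of [1]; we neither use nor prove that they coincide with the vectors of result 2.

The main device is to shift all parameters of one Bethe vector by the same $z$ and apply Liouville's theorem. It is modelled on the BCFW recursion [16]. The kernel $\chi$ below is that of Schechtman and Varchenko [17]. Shuffle products and residue formulas of the kind (13) go back to Feigin–Odesskii and Enriquez [18], and were developed by Neguț. Section 5 follows Korepin's method [7]. The use of the operator $T$ in Section 6 follows [15].

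## 2. Statements

### 2.1. The functions $Z$ and $S$

Let $I$ be a finite set of colours. Fix nonzero rational functions $\zeta_{ij}(u)$, $i,j\in I$, such that every
$$\varphi_{ij}(u)=\zeta_{ji}(-u)/\zeta_{ij}(u)$$
is regular at $\infty$.

Every variable has a colour. If $x,y$ have colours $i,j$, we write $\zeta(x,y)=\zeta_{ij}(x-y)$, $\alpha(x)=\alpha_i(x)$, and so on. When $\zeta,\alpha,h,\kappa$ or $c$ is evaluated on sets, the product over their elements is meant. For a set $t$, put $t_{\hat a}=t\setminus\{t_a\}$. The set $t+z$ is obtained by adding $z$ to every element. Let
$$\chi(d_1,\dots,d_r)=\frac1{(d_1-d_2)\cdots(d_{r-1}-d_r)\,d_r},$$
with $\chi=1$ for $r=0$.

Orderings $(s_1,\dots,s_r)$ and $(t_1,\dots,t_r)$ of coloured sets $s,t$ are *matched* if $s_a$ and $t_a$ have the same colour for every $a$. Define
$$\boxed{\;Z(s|t)=\sum_{\text{matched orderings}}\chi(t_1-s_1,\dots,t_r-s_r)\prod_{a<b}\zeta(t_a,t_b)\,\zeta(s_b,s_a).\;}\tag{1}$$
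Given functions $\alpha_i$, define
$$S(s|t)=\sum_{\substack{s=s_{\rm I}\sqcup s_{\rm II}\\ t=t_{\rm I}\sqcup t_{\rm II}}}\alpha(s_{\rm I})\,\alpha(t_{\rm II})\,\zeta(s_{\rm II},s_{\rm I})\,\zeta(t_{\rm I},t_{\rm II})\,Z(s_{\rm I}|t_{\rm I})\,Z(t_{\rm II}|s_{\rm II}).\tag{2}$$
We will show that for $r\ge1$, with $d_a=t_a-s_a$,
$$S(s|t)=\sum_{\substack{\text{matched}\\ \text{orderings}}}\frac{\prod_{a<b}\zeta(t_a,t_b)\zeta(s_b,s_a)}{\prod_{a<r}(d_a-d_{a+1})}\sum_{k=1}^r\frac{\alpha(s_k)-\alpha(t_k)}{t_k-s_k}\prod_{a<k}\alpha(s_a)\prod_{a>k}\alpha(t_a).\tag{3}$$

For $\mathfrak{gl}(m|n)$ with $R$-matrix $1+cP/u$, take $I=\{1,\dots,m+n-1\}$. Put $c_i=c$ for $i<m$ and $c_i=-c$ for $i\ge m$, and
$$\zeta_{ii}(u)=\frac{u+c_i}{u}\ \ (i\ne m),\qquad \zeta_{mm}(u)=\frac cu,\qquad \zeta_{i+1,i}(u)=\frac u{u+c_i}.$$
All other $\zeta_{ij}$ equal $1$. By our convention, $c(t)$ is the product of the constants $c_i$ over the colours of the elements of $t$.

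**Theorem 1.** *The highest coefficient and the scalar product of [1] are*
$$Z^{m|n}(s|t)=c(t)\,Z(s|t),\qquad \mathbb C(s)\mathbb B(t)=c(t)\,S(s|t),$$
*with $Z$ and $S$ given by (1) and (3).*

### 2.2. Arbitrary type

Consider an algebra containing elements $e_{i,k},f_{i,k}$ ($k\ge0$) and $h_{i,k}$ ($k\ge-1$). Put
$$f_i(u)=\sum_k f_{i,k}u^{-k-1},\qquad h_i(u)=\sum_k h_{i,k}u^{-k-1}.$$
Write $e_j[x^k]=e_{j,k}$ and $f_j[x^k]=f_{j,k}$, extended linearly to polynomials $p(x)$. Assume
$$\begin{gathered}{}[e_{i,k},f_{j,l}]=\delta_{ij}h_{i,k+l},\\ e_j[p]\,h_i(u)=h_i(u)\,e_j[\varphi_{ij}(u-x)p],\qquad h_i(u)\,f_j[p]=f_j[\varphi_{ij}(u-x)p]\,h_i(u),\end{gathered}\tag{4}$$
where $\varphi_{ij}$ is expanded at $u=\infty$.

**Yangians.** Drinfeld's Yangian of a symmetrized Cartan matrix $(b_{ij})$, with $\hbar=1$, satisfies (4) with $h_{i,-1}=1$ and
$$\zeta_{ij}(u)=1+\frac{b_{ij}}{2u}.\tag{5}$$
This restates relations (Y2), (Y3), (Y5) of [15, §2].

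**Super-Yangians.** Let node $i$ have parity $\pi_i\in\{0,1\}$. Adjoin commuting involutions $\Theta_i$ that fix the vacuum vectors and conjugate $e_{j,k},f_{j,k}$ into $(-1)^{\pi_i\pi_j}$ times themselves. Then $\Theta_ie_{i,k}$, $f_{i,k}$, $\Theta_ih_{i,k}$ satisfy (4) with ordinary commutators. In (5) one multiplies $\zeta_{ij}$ by $(-1)^{\pi_i\pi_j}$ for $i<j$, and $\zeta_{ii}$ by $u^{-\pi_i}$. This covers every grading of $\mathfrak{gl}(m|n)$.

Expand $\chi(t_1-x_1,\dots,t_r-x_r)=\sum_{k\in\mathbb N^r}\chi_k(t)x^k$ at $x=0$. With $i_a$ the colour of $t_a$, define
$$B(t)=\sum_{\text{orderings of }t}\ \prod_{a<b}\zeta(t_a,t_b)\sum_{k\in\mathbb N^r}\chi_k(t)\,f_{i_1,k_1}\cdots f_{i_r,k_r}.\tag{6}$$
Define $C(t)$ in the same way with the monomials $e_{i_r,k_r}\cdots e_{i_1,k_1}$. In general these are formal Laurent series in $\varepsilon$ after the substitution $t\mapsto t/\varepsilon$. In a finite-dimensional Yangian module they sum to rational functions of $t$ (Section 6.1).

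Let $|0\rangle$ and $\langle0|$ satisfy
$$e_{i,k}|0\rangle=0,\qquad \langle0|f_{i,k}=0,\qquad \langle0|h_i(u)=\alpha_i(u)\langle0|,\qquad \langle0|0\rangle=1.$$
The series $\alpha_i\in\mathbb C[[u^{-1}]]$ are arbitrary.

**Theorem 2.** *If $s$ and $t$ have the same number of elements of each colour, then*
$$\langle0|C(s)B(t)|0\rangle=S(s|t).$$

Call a coloured set $t$ of complex numbers *admissible* if elements of equal colour are distinct and $\zeta(t_a,t_b)\ne0,\infty$ for $a\ne b$. Given constants $\kappa_i\neq0$, the Bethe equations are
$$\Phi_a(t):=\alpha(t_a)\frac{\zeta(t_{\hat a},t_a)}{\zeta(t_a,t_{\hat a})}=\kappa_{i_a},\qquad a=1,\dots,r.\tag{7}$$

**Theorem 3.** *Let $t$ be an admissible solution of (7), with $\alpha_{i_a}$ holomorphic near $t_a$ for each $a$. Then $S(s|t)$ is holomorphic at $s=t$, and*
$$S(t|t)=(-1)^r\alpha(t)\prod_{a\ne b}\zeta(t_a,t_b)\,\det\Big(\frac{\partial\log\Phi_a}{\partial t_b}\Big)_{a,b=1}^r.\tag{8}$$

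Now let $\mathfrak g$ be any finite-dimensional simple Lie algebra, with $\zeta$ as in (5). Modules over $Y(\mathfrak g)$ are graded by the *height* of the weight, each simple root having height $1$. A *vacuum* of a finite-dimensional module is a vector $|0\rangle$ spanning the component of largest height; $\langle0|$ is the dual projection. Every tensor product of finite-dimensional irreducible modules has a vacuum. Subscripts indicate the module on which an operator acts.

**Theorem 4.** *Let all modules be finite-dimensional $Y(\mathfrak g)$-modules.*

*(a) If $V_1,V_2$ have vacua, and $\alpha^{(2)}$ denotes the vacuum eigenvalues of $V_2$, then*
$$B(t)\big(|0\rangle\otimes|0\rangle\big)=\sum_{t=t_{\rm I}\sqcup t_{\rm II}}\alpha^{(2)}(t_{\rm I})\,\zeta(t_{\rm II},t_{\rm I})\;B(t_{\rm I})|0\rangle\otimes B(t_{\rm II})|0\rangle.$$

*(b) Let $V$ have a vacuum and let $W$ be arbitrary. Let $L\in\operatorname{End}(W\otimes V)$ satisfy $L\Delta(\xi)=\Delta^{\rm op}(\xi)L$ for all $\xi\in Y(\mathfrak g)$. Let $K$ be an element of the maximal torus, acting on $W$, with $Kf_{i,k}K^{-1}=\kappa_if_{i,k}$. Let $t$ be an admissible solution of (7) such that no $t_a$ is a pole of $f_{i_a}(u)|0\rangle$ or of a current on $W$. Then $B_V(t)|0\rangle$ is regular at $t$, and*
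$$\operatorname{tr}_W(KL)\,B_V(t)|0\rangle=\operatorname{tr}_W\big(K\,h_W(t)\,\langle0|L|0\rangle\big)\;B_V(t)|0\rangle.$$
*This vector is nonzero if the determinant in (8) is nonzero.*

To obtain the usual twisted transfer matrix, replace $W$ by its shift $W(u)$ and let $L$ be the $R$-matrix $R_{W,V}(u)$ [15]. The condition on $W(u)$ excludes only finitely many $u$. The eigenvalue has the $q$-character form familiar from [19].

## 3. The function $Z$ and the proof of Theorem 1

A *family* $F(s|t)$ assigns a function to each pair of coloured sets. Families form an associative algebra under
$$(F*G)(s|t)=\sum\zeta(s_{\rm II},s_{\rm I})\,\zeta(t_{\rm I},t_{\rm II})\,F(s_{\rm I}|t_{\rm I})\,G(s_{\rm II}|t_{\rm II}),$$
summed over all partitions of $s$ and $t$. A family with $F(\emptyset|\emptyset)=1$ is invertible. The maps $\alpha_sF=\alpha(s)F$ and $\alpha_tF=\alpha(t)F$ are homomorphisms. Put $\bar Z(s|t)=Z(t|s)$. Then (2) reads
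$$S=(\alpha_sZ)*(\alpha_t\bar Z).$$

Sort the terms of (1) by the last entries of the orderings. Since $\chi(d_1,\dots,d_r)=\chi(d_1-d_r,\dots,d_{r-1}-d_r)/d_r$, we get, for $r\ge1$,
$$Z(s|t)=\sum_{a,b}\frac{\zeta(t_{\hat a},t_a)\,\zeta(s_b,s_{\hat b})}{t_a-s_b}\,Z(s_{\hat b}\,|\,t_{\hat a}-t_a+s_b),\tag{9}$$
summed over pairs $t_a,s_b$ of equal colour.

**Lemma 5.**

*(a) Away from the poles of the functions $\zeta(t_a,t_{a'})$ and $\zeta(s_b,s_{b'})$, the only singularities of $Z$ are simple poles on the hyperplanes $t_a=s_b$, with $t_a,s_b$ of equal colour. Along such a hyperplane,*
$$Z(s|t)=\frac{\zeta(t_{\hat a},t_a)\,\zeta(s_b,s_{\hat b})}{t_a-s_b}\,Z(s_{\hat b}|t_{\hat a})+\text{regular}.\tag{10}$$

*(b) Formula (3) holds, and $Z*\bar Z=\bar Z*Z=1$.*

*Proof.* (a) The other possible poles are simple and lie on hyperplanes $t_a-s_b=t_{a'}-s_{b'}$. They come from orderings in which the matched pairs $(t_a,s_b)$ and $(t_{a'},s_{b'})$ are adjacent.

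Interchange these two pairs. The residue of $\chi$ changes sign. The factor $\zeta(t_a,t_{a'})\zeta(s_{b'},s_b)$ becomes $\zeta(t_{a'},t_a)\zeta(s_b,s_{b'})$, and the other $\zeta$-factors do not change. The two factors agree on the hyperplane, because there $t_a-t_{a'}=s_b-s_{b'}$. So the residues cancel in pairs. Formula (10) follows from (9).

(b) In (2), expand $Z(s_{\rm I}|t_{\rm I})$ and $Z(t_{\rm II}|s_{\rm II})$ by (1). Reverse the orderings in the second factor and append them to those of the first. This gives a sum over matched orderings of $s,t$ and over $k=\#s_{\rm I}$, with summand
$$A_k\,\chi(d_1,\dots,d_k)\,\chi(-d_r,\dots,-d_{k+1})\prod_{a<b}\zeta(t_a,t_b)\zeta(s_b,s_a),$$
where $A_k=\prod_{a\le k}\alpha(s_a)\prod_{a>k}\alpha(t_a)$. The product of the two $\chi$'s is
$$\frac{d_k^{-1}-d_{k+1}^{-1}}{\prod_{a<r}(d_a-d_{a+1})},\qquad d_0^{-1}=d_{r+1}^{-1}:=0.$$
Summation by parts gives $\sum_{k=1}^r(A_k-A_{k-1})/d_k$, which proves (3). Taking $\alpha=1$ gives $Z*\bar Z=1$. Since $Z$ is invertible, also $\bar Z*Z=1$. ∎

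**Proof of Theorem 1.** We use three published facts, written in our notation.

1. By [1, Props. 4.3, 4.4], $\mathbb C(s)\mathbb B(t)$ is given by (2) with $Z^{m|n}$ in place of $Z$.
2. Fix $s_b$ of the lowest colour present. By [1, Prop. 4.5], applied to the smaller algebra if the first colours are absent, $Z^{m|n}(s|t)$ is a finite sum of terms
$$\frac{R(s)R'(t)}{t_a-s_b}\prod_{a'\ne a}\frac{t_{a'}-s_b\pm c}{t_{a'}-s_b}\cdot Z^{m|n}(s'|t').$$
Here $t_a,t_{a'}$ have the colour of $s_b$, the rational functions $R,R'$ are translation invariant, and $s'\subset s_{\hat b}$, $t'\subset t_{\hat a}$.
3. By [2, Prop. 3.1], $Z^{m|n}/c(t)$ satisfies (10).

Take $s,t$ generic and nonempty. By fact 2 and induction, $z\mapsto Z^{m|n}(s|t+z)$ vanishes at infinity. Its only poles are simple and lie at $z=s_b-t_a$, for pairs of equal colour. It is therefore the sum of its principal parts, which fact 3 determines.

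Setting $z=0$ shows that $Z^{m|n}/c(t)$ satisfies (9). Both it and $Z$ equal $1$ on empty sets, so they coincide. Fact 1 and Lemma 5(b) finish the proof. ∎

## 4. Proof of Theorem 2

Each coefficient of $\varepsilon$ on either side involves only finitely many coefficients of the $\alpha_i$. So we may assume that the $\alpha_i$ are holomorphic for $|u|\ge R_0$, including $\infty$. Enlarge $R_0$ so that it exceeds the moduli of all finite zeros and poles of the $\zeta_{ij}$.

We say that a statement holds for *large* $(s,t)$ if it holds whenever finitely many suitable nonzero linear forms in $(s,t)$ are all sufficiently large in modulus. Every contour integral includes a factor $1/2\pi i$ per variable.

### 4.1. An integral formula

To a formal monomial $E=e_{j_r,l_r}\cdots e_{j_1,l_1}$ attach the function
$$\Psi_E(y)=\sum\ \prod_a y_a^{l_a}\prod_{a<b}\zeta(y_b,y_a),\tag{11}$$
summed over orderings of $y$ with colours $j_1,\dots,j_r$. Extend $\Psi$ linearly.

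Move $f_{i,k}$ to the left through $E$ using (4), and then move the resulting $h$'s to the left. This shows that $\langle0|Ef_{i,k}$ is the coefficient of $x^{-1}$ in $x^k\alpha_i(x)\langle0|E'(x)$. Here $E'(x)$ is a sum over positions $p$ with $j_p=i$. In the $p$-th term, $e_{j_p,l_p}$ is replaced by $x^{l_p}$, and each $e_{j_a,l_a}$ with $a>p$ is replaced by $e_{j_a}[\varphi(x,y_a)y_a^{l_a}]$. Since $\varphi(x,y)=\zeta(y,x)/\zeta(x,y)$, formula (11) gives
$$\Psi_{E'(x)}(y)=\Psi_E(x\cup y)/\zeta(x,y).\tag{12}$$
Iterating, we obtain
$$\langle0|E\,f_{i_1,k_1}\cdots f_{i_r,k_r}|0\rangle=\oint\frac{x_1^{k_1}\cdots x_r^{k_r}\,\alpha(x)\,\Psi_E(x)}{\prod_{a<b}\zeta(x_a,x_b)}\,dx.\tag{13}$$
The variable $x_a$ has colour $i_a$. The contours are circles with $|x_r|>R_0$ and $|x_a|>|x_{a+1}|+R_0$.

By (13), the series $\langle0|C(s)B(t)|0\rangle$ converges for large $(s,t)$ and may be summed under the integral. Comparing (6), (11) and (1) gives $\Psi_{C(s)}(x)=Z(x|s)$.

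To set up an induction, introduce an auxiliary coloured set $y$ of constants with all $\zeta(y_p,y_q)$, $p\neq q$, finite. Put
$$D_y(s|t)=\frac{\alpha(t)\,Z(t\cup y\,|\,s)}{\zeta(t,y)},$$
$$M_y(s|t)=\sum_{\text{orderings of }t}\ \prod_{a<b}\zeta(t_a,t_b)\oint\frac{\chi(t_1-x_1,\dots,t_r-x_r)\,D_y(s|x)}{\prod_{a<b}\zeta(x_a,x_b)}\,dx.$$
The circles are nested as before, and the innermost radius $\rho$ also exceeds every $|y_p|+R_0$. We have shown that
$$\langle0|C(s)B(t)|0\rangle=M_\emptyset(s|t).$$

### 4.2. Evaluating the integral

**Proposition 6.** *For large $(s,t)$, locally uniformly in $y$, we have $D_y=(\alpha_s\bar Z)*M_y$.*

For $y=\emptyset$ this says $\alpha_t\bar Z=(\alpha_s\bar Z)*M_\emptyset$. Multiplying on the left by $\alpha_sZ$ and using Lemma 5(b) gives $M_\emptyset=S$, which is Theorem 2.

*Proof.* Put $U_y=(\alpha_s\bar Z)*M_y$ and $G_y=D_y-U_y$. We use induction on $\#t$, for all $y$ and $s$ at once. The case $t=\emptyset$ is immediate. Let $t\ne\emptyset$, fix large $(s,t)$, and consider $G_y(s|t+z)$ as a function of $z$.

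The definition of $D_y$ gives, for a single variable $u$ and a set $t'$,
$$D_y(s|t'\cup u)=\zeta(t',u)\,\frac{\alpha(u)}{\zeta(u,y)}\,D_{y\cup u}(s|t').\tag{14}$$
Apply this to the innermost integration variable, and split off the last factor of $\chi$ as in (9). We get
$$M_y(s|t+z)=\sum_a\zeta(t_{\hat a},t_a)\oint_{|x|=\rho}\frac{dx}{t_a+z-x}\,\frac{\alpha(x)}{\zeta(x,y)}\,M_{y\cup x}(s\,|\,t_{\hat a}-t_a+x).\tag{15}$$
This is holomorphic in $z$ outside the disjoint discs $|t_a+z|\le\rho$. By Lemma 5(a), the only singularities of $G_y(s|t+z)$ outside these discs are simple poles at $z=s_b-t_a$. We examine the discs, the poles, and infinity in turn.

*The discs.* Put $u=t_a+z$, and write $\equiv$ for equality modulo functions that extend holomorphically to the $a$-th disc. For $g$ holomorphic near $|x|=\rho$, the Cauchy integral $\oint g(x)\,dx/(u-x)$ with $|u|>\rho$ is the negative part of the Laurent series of $g(u)$. The other summands of (15) are holomorphic in this disc. Hence
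$$M_y(s|t+z)\equiv\zeta(t_{\hat a},t_a)\frac{\alpha(u)}{\zeta(u,y)}\,M_{y\cup u}(s|t_{\hat a}+z).$$
In $U_y(s|t+z)$, every factor $\bar Z$ is holomorphic in the disc, and so is every term with $t_a\in t_{\rm I}$. Applying the last formula to the terms with $t_a\in t_{\rm II}$ shows that $U_y$ obeys the same congruence. So does $D_y$, by (14). Therefore
$$G_y(s|t+z)\equiv\zeta(t_{\hat a},t_a)\frac{\alpha(u)}{\zeta(u,y)}\,G_{y\cup u}(s|t_{\hat a}+z),$$
and the right side is zero by induction.

*The poles.* By (10), the residue of $D_y(s|t+z)$ at $z=s_b-t_a$ is
$$-\alpha(s_b)\,\zeta(s_{\hat b},s_b)\,\zeta(t_a,t_{\hat a})\;D_y(s_{\hat b}\,|\,t_{\hat a}-t_a+s_b).$$
Indeed, the factor $\zeta(t_a+z,y)$ coming from (10) cancels against the denominator of $D_y$. In $U_y$, only terms with $s_b\in s_{\rm I}$ and $t_a\in t_{\rm I}$ contribute. Formula (10), together with the factor $\zeta(s_{\rm II},s_b)\zeta(t_a,t_{\rm II})$ from the product, gives the same residue with $U_y$ in place of $D_y$. So the residue of $G_y$ vanishes by induction.

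In both steps the new arguments are, up to bounded terms, the image of $(s,t)$ under a surjective linear map. They are therefore large when $(s,t)$ is, which justifies the use of the induction hypothesis.

*Infinity.* In each term of $Z((t+z)\cup y\,|\,s)$, at least one factor of $\chi$ depends on $z$, so $\chi=O(1/z)$. After division by $\zeta(t+z,y)$, each pair $t_a,y_p$ contributes $1$ or $\varphi(t_a+z,y_p)$, which is bounded. So $D_y(s|t+z)\to0$. In each term of $U_y$, both factors are bounded, and a factor with a nonempty $t$-argument tends to zero.

Thus $G_y(s|t+z)$ extends to an entire function vanishing at infinity, so it is zero. ∎

## 5. Proof of Theorem 3

Multiplying equations (7) over $t_{\rm II}$ gives, for every partition of $t$,
$$\alpha(t_{\rm II})\,\zeta(t_{\rm I},t_{\rm II})=\kappa(t_{\rm II})\,\zeta(t_{\rm II},t_{\rm I}).\tag{16}$$
Suppose that $s$ and $t$ are nonempty admissible solutions with no common element of the same colour. Substituting (16) for both sets into (2) gives
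$$S(s|t)=\kappa(t)\,(\bar Z*Z)(s|t)=0.\tag{17}$$

By Lemma 5(a), $H=S(s|t)\prod_a(s_a-t_a)$ is holomorphic in all variables near the given point $s=t$. So is the coefficient in $H$ of each monomial in the $\alpha$'s. By (3), $S$ has no pole along $s_a=t_a$. Hence $S$ is holomorphic there, and
$$S(t|t)=\partial_{s_1}\cdots\partial_{s_r}H\big|_{s=t}.$$
It follows that $S(t|t)$ depends on $\alpha$ only through the numbers $\alpha(t_a)$ and $\alpha'(t_a)$, and is affine in each $\alpha'(t_a)$. The same is true of the right side of (8). We fix the values $\alpha(t_a)$, treat the derivatives as independent variables, and use induction on $r$. The case $r=0$ is trivial.

To find the coefficient of $\alpha'(t_a)$, set $s_a=t_a$ in the coefficient of $\alpha(s_a)$ in $H$. Only terms of (2) with $s_a\in s_{\rm I}$ and $t_a\in t_{\rm I}$ survive. By (10), their sum is
$$-\zeta(t_{\hat a},t_a)\,\zeta(s_{\hat a},t_a)\,\widetilde S(s_{\hat a}|t_{\hat a})\prod_{b\ne a}(s_b-t_b),$$
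where $\widetilde S$ is formed with
$$\widetilde\alpha(u)=\alpha(u)\,\zeta(t_a,u)/\zeta(u,t_a).$$
So the coefficient of $\alpha'(t_a)$ in $S(t|t)$ is $-\zeta(t_{\hat a},t_a)^2\,\widetilde S(t_{\hat a}|t_{\hat a})$.

The functions $\Phi_b$, $b\ne a$, are exactly the Bethe functions of $(t_{\hat a},\widetilde\alpha)$. The coefficient of $\alpha'(t_a)$ in the determinant is the corresponding principal minor divided by $\alpha(t_a)$. Hence the right side of (8) satisfies the same recursion. By induction, the difference of the two sides is independent of all the $\alpha'(t_a)$.

We may therefore take $\alpha$ constant near each $t_a$. Then the $\Phi_a$ are translation invariant, so each row of the matrix sums to zero and the determinant vanishes. Also $t+z$ solves (7) for small $z$. By (17), $S(t+z|t)=0$ for small $z\neq0$, and hence $S(t|t)=0$. ∎

## 6. Proof of Theorem 4

We use the following standard facts [15, §§2–3].

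* The currents are rational on finite-dimensional modules.
* The elements $e_i=e_{i,0}$ and $f_{i,0}$ generate a copy of $\mathfrak g$ consisting of primitive elements.
* Choose root vectors $e_\beta,f_\beta$ ($\beta>0$) with $(e_\beta,f_\beta)=1$. A suitable linear combination $T$ of the elements $h_{i,1}-\frac12h_{i,0}^2$ commutes with all $h_{i,k}$ and satisfies
$$[T,e_{i,k}]=e_{i,k+1},\qquad[T,f_{i,k}]=-f_{i,k+1},$$
$$\Delta T=T\otimes1+1\otimes T-Q,\qquad Q=\sum_{\beta>0}\operatorname{ht}(\beta)\,f_\beta\otimes e_\beta.$$

We also use this observation about a finite-dimensional module $V$:

$(\dagger)$ *If an operator on $V$ has weight $-\gamma$, where $\gamma$ is a nonempty sum of simple roots, and commutes with all $e_i$, then it is zero.*

Otherwise it would be a singular vector of non-dominant weight in the finite-dimensional $\mathfrak g$-module $\operatorname{End}V$.

### 6.1. Poles of $B$

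In this section a family $F(t)$ depends on one coloured set. It takes values in $\operatorname{End}V$ and is rational, with poles only on hyperplanes $t_a=\text{const}$ and $t_a-t_b=\text{const}$. The product is
$$(F*G)(t)=\sum\zeta(t_{\rm I},t_{\rm II})\,F(t_{\rm I})\,G(t_{\rm II}),$$
and commutators of families refer to this product. A constant operator is regarded as a family supported on $t=\emptyset$.

Let $\delta_i$ and $\eta_i$ be the families supported on one-element sets of colour $i$, with values $1$ and $h_i(t)$. The operators
$$(NF)(t)=\#t\cdot F(t),\qquad(\mathcal DF)(t)=\Big(\sum_at_a\Big)F(t)+[T,F(t)]$$
are derivations. Write $\equiv_a$ for equality modulo functions with no pole along any hyperplane $t_a=\text{const}$.

Let $\mathcal P$ be the finite set of poles of the currents on $V$. Substitute $f_{i,k}=\oint_{\mathcal P}x^kf_i(x)\,dx$ into (6). For $t\ne\emptyset$ this gives
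$$B(t)=\sum_a\zeta(t_{\hat a},t_a)\oint_{\mathcal P}\frac{B(t_{\hat a}-t_a+x)\,f_{i_a}(x)}{t_a-x}\,dx.$$
By induction, $B$ is a rational family of the stated kind. Regard the $a$-th summand as a function of $t_a$, with generic differences $t_b-t_a$ fixed. It is the sum of the principal parts at $\mathcal P$ of $\zeta(t_{\hat a},t_a)B(t_{\hat a})f(t_a)$. The other summands are $\equiv_a0$. So $F=B$ satisfies
$$F(t)\equiv_a\zeta(t_{\hat a},t_a)\,F(t_{\hat a})\,f(t_a)\qquad\text{for all }t\text{ and }a.\tag{18}$$

**Lemma 7.** *If $F$ satisfies (18) and $P=F*B^{-1}$, then $P(t+z)$ is a polynomial in $z$.*

*Proof.* We show $P(t)\equiv_a0$ by induction on $\#t$. We have
$$P(t)=F(t)-\sum_{t_{\rm II}\ne\emptyset}\zeta(t_{\rm I},t_{\rm II})\,P(t_{\rm I})\,B(t_{\rm II}).$$
The terms with $t_a\in t_{\rm I}$ are $\equiv_a0$. By (18) for $B$, the sum of the remaining terms is $\equiv_a\zeta(t_{\hat a},t_a)(P*B)(t_{\hat a})f(t_a)$. This is $\equiv_aF(t)$. So all polar hyperplanes of $P$ are translation invariant. ∎

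### 6.2. Two identities

**Lemma 8.** *The $\delta_i$ satisfy the Serre relations of $\mathfrak g$.*

*Proof.* Let $i\ne j$ and $F_n=(\operatorname{ad}\delta_i)^n\delta_j$. This is a function of $t_0$ of colour $j$ and $t_1,\dots,t_n$ of colour $i$, and
$$F_n(t)=\sum_{a\ge1}\big(\zeta(t_a,t_{\hat a})-\zeta(t_{\hat a},t_a)\big)F_{n-1}(t_{\hat a}).$$
Hence $F_n(\lambda t)=O(\lambda^{-n})$ as $\lambda\to\infty$. The poles of $F_n$ are at most simple, and symmetry removes those at $t_a=t_b$ for $a,b\ge1$. So $F_n=\gamma_n/\prod_{a\ge1}(t_a-t_0)$ with $\gamma_n$ constant.

Letting $t_n\to\infty$ in the recursion shows inductively that $\gamma_n=q_n\gamma_{n-1}$, where $q_0=0$ and $q_n=q_{n-1}+b_{ij}+(n-1)b_{ii}$. Thus $q_n=n\big(b_{ij}+\frac{n-1}2b_{ii}\big)$, which vanishes at $n=1-2b_{ij}/b_{ii}$. ∎

Let $\delta_\beta$ be the image of $e_\beta$ under the resulting homomorphism $e_i\mapsto\delta_i$. Put
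$$J=\sum_{\beta>0}\operatorname{ht}(\beta)\,\delta_\beta f_\beta.$$

**Lemma 9.** *We have*
$$B*(e_i+\eta_i)=(e_i+\delta_i)*B,\tag{19}$$
$$\mathcal DB=J*B.\tag{20}$$

*Proof.* Relations (4) give
$$[e_{i,k},f(t_a)]\equiv_a\delta_{i,i_a}\,t_a^k\,h(t_a),\qquad\zeta(t_b,t_a)\,h(t_b)f(t_a)\equiv_a\zeta(t_a,t_b)\,f(t_a)h(t_b)\quad(b\ne a).$$
Put $F_k=e_{i,k}+t^k\eta_i$. Then
$$(B*F_k)(t)=B(t)e_{i,k}+\sum_{b:\,i_b=i}\zeta(t_{\hat b},t_b)\,B(t_{\hat b})\,t_b^k\,h(t_b).$$
Apply (18) to each $B$ containing $t_a$, and move $f(t_a)$ to the right by the two congruences. The commutator with $e_{i,k}$ cancels the term $b=a$. So $B*F_k$ satisfies (18). So does $\mathcal DB$, because $uf_i(u)+[T,f_i(u)]=f_{i,0}$ has no poles.

Write $B(t+z)=1+\omega(t)/z+O(z^{-2})$, where $1$ is the unit family. By Lemma 7, the following three families are determined by the polynomial parts of their expansions at $z=\infty$. These give
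$$B*F_0*B^{-1}=e_i+\delta_i,$$
$$B*F_1*B^{-1}=e_{i,1}+(t+h_{i,0})\delta_i+[\omega,\delta_i],$$
$$(\mathcal DB)*B^{-1}=N\omega.$$
The first identity is (19). Apply $\mathcal D$ to it, using $\mathcal DF_0=F_1$ and the other two identities:
$$[N\omega,e_i+\delta_i]+[\omega,\delta_i]+h_{i,0}\delta_i=0.$$
The left side equals $N\big([\omega,e_i+\delta_i]+h_{i,0}\delta_i\big)$, and $\omega(\emptyset)=0$. Therefore
$$[e_i+\delta_i,\omega]=h_{i,0}\delta_i.\tag{21}$$

Invariance of the Casimir tensor gives
$$\Big[e_i\otimes1+1\otimes e_i,\ \sum_\beta e_\beta\otimes f_\beta\Big]=e_i\otimes h_{i,0}.$$
So $\sum_\beta\delta_\beta f_\beta$ also solves (21). If the two solutions differed, then on a smallest set where they differ their difference would commute with all $e_i$, contrary to $(\dagger)$. Hence $\omega=\sum_\beta\delta_\beta f_\beta$ and $N\omega=J$. ∎

### 6.3. The coproduct

On $V_1\otimes V_2$, let $B_{12}$ be the family $B$ of the tensor product. Subscripts $1,2$ refer to the factors.

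**Lemma 10.** *We have $B_{12}=B_2*X$, where*
$$X(t)=B_1(t)\,h_2(t)+(\text{operators that strictly raise the height in }V_2).$$

*Proof.* Let $\mathcal D_0$ be the derivation $\mathcal D$ with $T_1+T_2$ in place of $T$. By (20) and the formula for $\Delta T$,
$$\mathcal D_0B_{12}=(J_1+J_2+Q)*B_{12}-B_{12}Q,\qquad\mathcal D_0B_2=J_2*B_2.$$
So $X=B_2^{-1}*B_{12}$ satisfies
$$\mathcal D_0X=A*X-XQ,\qquad A=B_2^{-1}*(J_1+Q)*B_2.$$

Now $J_1+Q=\sum_\beta\operatorname{ht}(\beta)\,f_\beta\otimes(e_\beta+\delta_\beta)$. Write $e_\beta$ as a Lie polynomial in the $e_i$. Since the $e_i$ commute with the $\delta_j$, the element $e_\beta+\delta_\beta$ is the same Lie polynomial in the $e_i+\delta_i$. By (19), conjugation by $B_2$ turns it into that polynomial in the $e_i+\eta_i$.

Grade operators by the change of height in $V_2$. It follows that $A$ has only degrees $\ge0$, and its degree-zero part is $A_0(t)=J_1(t)h_2(t)$. The operator $Q=A(\emptyset)$ has only degrees $\ge1$.

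For $t\ne\emptyset$, the operator $\sum_at_a+\operatorname{ad}(T_1+T_2)$ is invertible over $\mathbb C(t)$. Assume that $X$ has no negative degrees on proper subsets of $t$. A lowest negative-degree component of $X(t)$ would be annihilated by this operator, so there is none.

The degree-zero part satisfies $\mathcal D_0X_0=A_0*X_0$ and $X_0(\emptyset)=1$. By the same invertibility, these equations determine it. By (20), $B_1(t)h_2(t)$ is a solution. ∎

Operators raising the height in $V_2$ annihilate its vacuum. So Lemma 10 proves Theorem 4(a).

### 6.4. The eigenvector property

*Regularity.* By (19), $[e_i,B]=B*\eta_i-\delta_i*B$. By $(\dagger)$, $B(t)$ is a linear function, with constant coefficients, of the commutators $[e_i,B(t)]$. By induction, $B(t)$ has poles only where some $\zeta(t_a,t_b)$ or $h(t_a)$ does.

By (18), $B_V(t)|0\rangle$ has a pole along $t_a=\text{const}$ only if $f(t_a)|0\rangle$ does. Also $\alpha_i(u)=1+\langle0|e_if_i(u)|0\rangle$. Under the hypotheses of (b), the families $B_V|0\rangle$, $B_W$, $B_W^{-1}$ and $\alpha_tB_W$ are therefore regular at $t$ and at all its subsets.

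*Triangularity.* Regard $|0\rangle$ as the map $W\to W\otimes V$, $w\mapsto w\otimes|0\rangle$. Define families with values in $\operatorname{End}(W)\otimes V$ by
$$G=B_W^{-1}*\big(LB_V|0\rangle\big),\qquad Y=G*(\alpha_tB_W).$$
Both are regular at $t$ and its subsets.

Lemma 10 for $W\otimes V$ gives
$$\Delta(B)|0\rangle=B_V|0\rangle*(\alpha_tB_W).$$
Lemma 10 for $V\otimes W$ gives $\Delta^{\rm op}(B)=B_W*X'$, where $X'(t)$ equals $B_V(t)h_W(t)$ plus terms raising the height in $W$. Since $L\Delta(B)=\Delta^{\rm op}(B)L$, we obtain $Y=X'L|0\rangle$.

The operator $L$ preserves total height, and $|0\rangle$ spans the top component of $V$. So $L|0\rangle$ equals $\langle0|L|0\rangle\otimes|0\rangle$ plus terms raising the height in $W$. Hence, as an identity of rational functions,
$$Y(t)=h_W(t)\langle0|L|0\rangle\otimes B_V(t)|0\rangle+(\text{terms raising the height in }W).\tag{22}$$

*The trace.* Evaluate at the solution $t$. Using (16), cyclicity of the trace, and $KB_W(t_{\rm II})=\kappa(t_{\rm II})B_W(t_{\rm II})K$, we get
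$$\begin{aligned}\operatorname{tr}_W\big(KY(t)\big)&=\sum\zeta(t_{\rm I},t_{\rm II})\,\alpha(t_{\rm II})\operatorname{tr}_W\big(K\,G(t_{\rm I})\,B_W(t_{\rm II})\big)\\&=\sum\zeta(t_{\rm II},t_{\rm I})\operatorname{tr}_W\big(K\,B_W(t_{\rm II})\,G(t_{\rm I})\big)\\&=\operatorname{tr}_W\big(K\,(B_W*G)(t)\big)\\&=\operatorname{tr}_W(KL)\,B_V(t)|0\rangle.\end{aligned}$$
The raising terms in (22) do not contribute to the trace. This proves the eigenvalue formula.

Finally, if $B_V(t)|0\rangle=0$, then Theorem 2 gives $S(s|t)=0$ for generic $s$, and hence $S(t|t)=0$. By Theorem 3, the determinant in (8) then vanishes. ∎

## References

In [1]–[4] and [10], HLPRS stands for A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy and N. Slavnov.

1. HLPRS, *Scalar products of Bethe vectors in the models with $\mathfrak{gl}(m|n)$ symmetry*, arXiv:1704.08173.
2. HLPRS, *Norm of Bethe vectors in models with $\mathfrak{gl}(m|n)$ symmetry*, arXiv:1705.09219.
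3. HLPRS, *Scalar products and norm of Bethe vectors for integrable models based on $U_q(\widehat{\mathfrak{gl}}_n)$*, arXiv:1711.03867.
4. HLPRS, *Actions of the monodromy matrix elements onto $\mathfrak{gl}(m|n)$-invariant Bethe vectors*, arXiv:2005.09249.
5. A. Liashyk, S. Pakuliak, E. Ragoucy, *Scalar products and norm of Bethe vectors in $\mathfrak o_{2n+1}$ invariant integrable models*, arXiv:2503.01578.
6. A. Liashyk, S. Pakuliak, E. Ragoucy, *Bethe vectors in quantum integrable models with classical symmetries*, arXiv:2601.00713; *Yangian doubles and off-shell Bethe vectors*, arXiv:2607.00594.
7. V. Korepin, *Calculation of norms of Bethe wave functions*, Comm. Math. Phys. 86 (1982), 391–418.
8. N. Reshetikhin, *Calculation of the norm of Bethe vectors in models with $SU(3)$-symmetry*, Zap. Nauchn. Sem. LOMI 150 (1986), 196–213.
9. A. Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. 32 (1987), 878–879.
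10. M. Wheeler, arXiv:1204.2089; S. Belliard, S. Pakuliak, E. Ragoucy, N. Slavnov, arXiv:1206.4931; HLPRS, arXiv:1605.09189.
11. V. Tarasov, A. Varchenko, *Asymptotic solutions to the quantized Knizhnik–Zamolodchikov equation and Bethe vectors*, arXiv:hep-th/9406060.
12. B. Enriquez, S. Khoroshkin, S. Pakuliak, *Weight functions and Drinfeld currents*, arXiv:math/0610398.
13. M. Aganagic, A. Okounkov, *Quasimap counts and Bethe eigenfunctions*, arXiv:1704.08746.
14. A. Gerrard, *On the nested algebraic Bethe ansatz for spin chains with simple $\mathfrak g$-symmetry*, arXiv:2405.20177.
15. S. Gautam, V. Toledano Laredo, C. Wendlandt, *The meromorphic $R$-matrix of the Yangian*, arXiv:1907.03525.
16. R. Britto, F. Cachazo, B. Feng, E. Witten, *Direct proof of tree-level recursion relation in Yang–Mills theory*, arXiv:hep-th/0501052.
17. V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991), 139–194.
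18. B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000), 111–120.
19. E. Frenkel, D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, Duke Math. J. 164 (2015), 2407–2460.
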